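# Online Weighted Matching with a Sample: 5/24 from One Sample, 1/2 − ε from Constantly Many

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaplan, Naori and Raz gave a $(3-2\sqrt2)\approx 1/5.83$-competitive order-oblivious algorithm for edge-weighted bipartite matching with vertex arrivals, and a single-sample prophet inequality with the same ratio. We improve both to $5/24=1/4.8$. No order-oblivious algorithm can exceed $1/4$.

We also show that the optimal ratio in the adversarial-order model with a sample tends to $1/2$ as the sampling probability tends to $1$. Finally, $O(\varepsilon^{-2})$ samples per buyer give a $(1/2-\varepsilon)$-prophet inequality for any number of buyers and items. These last two results hold for XOS valuations. All guarantees hold when the arrival order depends on all values, samples and random choices.

## 1. Models and results

There is a set $L$ of buyers and a known set $R$ of items, with weights $w_{ur}\ge0$. Pairs of positive weight are *edges*. An arriving buyer reveals her weights and is irrevocably matched or rejected. Let $\mathrm{OPT}(S)$ be the maximum weight of a matching of the buyers $S\subseteq L$.

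In the *$p$-sample game*, each buyer is independently **red** with probability $p\in(0,1)$ and **blue** otherwise. The red buyers are shown in advance and cannot be matched. The blue buyers then arrive in adversarial order. We use three models, following [AKW14, CCFOT21, KNR22].

- **Order-oblivious.** The algorithm rejects a prefix of a uniformly random order, and the remaining buyers arrive adversarially. The benchmark is $\mathrm{OPT}(L)$. A prefix of length $\mathrm{Bin}(|L|,p)$ produces the $p$-sample game, for a $p$ of our choice.
- **AOS$_p$** (adversarial order with a sample). This is the $p$-sample game with $p$ prescribed. The benchmark is $\mathbb E\,\mathrm{OPT}(\text{blue buyers})$.
- **Prophet with samples.** Buyers are drawn independently from unknown distributions, and the algorithm receives independent samples of each buyer. The benchmark is the expected optimum. A stronger version of the single-sample case is the **two-faced model**. There an adversary gives each buyer two weight vectors, and a fair coin decides which is the sample and which arrives.

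Our adversary is *almighty*: it chooses the order after seeing everything, including the algorithm's random choices.

### Previous results

Korula and Pál [KP09] introduced a greedy-based algorithm. Kaplan, Naori and Raz [KNR22] showed that its order-oblivious ratio, with the best $p$, is exactly $3-2\sqrt2$. They obtained the same ratio in the two-faced and single-sample models; Caramanis et al. [C+22] obtained $1/8$ with a single sample. For AOS$_p$, [KNR22] gives $p(1-p)$ when $p\le1/2$ and $1/4$ when $p\ge1/2$. To my knowledge these remain the best stated guarantees for this problem. The upper bounds in [KNR22] are $1/4$ (order-oblivious), $2/5$ (two-faced) and $\min\{p,1/2\}$ (AOS$_p$).

A valuation is *XOS* if $v(S)=\max_c\sum_{r\in S}c_r$, where $c$ ranges over a finite set of nonnegative vectors called *clauses*. Matching is the case in which each clause has at most one nonzero coordinate. The following is known for XOS buyers.

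- Dütting et al. [DKLRS24] obtained a constant ratio from one sample and $1/2-\varepsilon$ from polynomially many.
- Chawla and Dang [CD26] improved the single-sample ratio to $1/(6\sqrt3)$.
- Rubinstein and Singla [RS26] obtained $1/2-\varepsilon$ from $O(\varepsilon^{-2}\log(\varepsilon^{-1}\log|R|))$ samples. Their mechanism is truthful and assumes a fixed, known order.

The recent optimal single-sample result for matroids [ABHHMS26] does not cover edge-weighted matching.

### New results

**Theorem 1.** Edge-weighted bipartite matching with vertex arrivals has a polynomial-time $5/24$-competitive algorithm in the order-oblivious, two-faced and single-sample prophet models.

**Theorem 2.** The following ratios are achievable in AOS$_p$.

- **(a)** $\frac{27}{32}\min\{p,\frac4{13}\}$.
- **(b)** $(1-\frac1e)\min\{p,\frac12\}$.
- **(c)** $\frac12(1-\frac5d)$, for any integer $d\ge6$ with $1-p\le 1/(2d^2)$. This holds for XOS buyers too.

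Part (a) beats [KNR22] for every $p>5/32$; note that $\frac{27}{32}\cdot\frac4{13}>\frac14$. Part (c) gives $1/2-O(\sqrt{1-p})$, which is asymptotically optimal.

**Theorem 3.** For XOS buyers and any integer $d\ge6$, $2d^2$ samples per buyer suffice for a $\frac12(1-\frac5d)$-prophet inequality.

Compared with [RS26], Theorem 3 removes the dependence on $|R|$ and the assumption on the order. We do not claim truthfulness.

| Setting | Previous | Here | Upper bound |
|---|---|---|---|
| Order-oblivious | 0.1716 | **0.2083** | 1/4 |
| Two-faced | 0.1716 | **0.2083** | 2/5 |
| Single-sample prophet | 0.1716 | **0.2083** | 1/2 |
| AOS$_{1/2}$ | 1/4 | **0.316** | 1/2 |
| AOS$_p$, $p\to1$ | 1/4 | **1/2 − o(1)** | 1/2 |

### Techniques and credit

Theorem 1 uses the deferred exposure of colors from [KNR22]. It also uses random item ranks and gain sharing, as in [KVV90, AGKM11, DJK13] and the edge-weighted perturbed greedy algorithm of [TWZ23].

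The new ingredient is a **reserve that a red buyer places on items she does not take**. The reserve measures what she would have paid to such an item had its rank been lower. Those payments compensate, in expectation, for excluding light buyers. Excluding them protects heavier blue buyers who arrive late.

Theorems 2(c) and 3 learn a bidding rule from part of the sample and item thresholds from another part. This separation follows the approach of [DKLRS24, CD26]. Using a random stored training state also appears in [RS26].

## 2. The algorithm for Theorem 1

Fix a continuous, strictly increasing $g:[0,1]\to(0,1]$ with $g(1)=1$. Put

$$\kappa=\Big(\int_0^1\frac{dt}{g(t)}\Big)^{-1},\qquad F(x)=\kappa\int_0^x\frac{dt}{g(t)}.$$

Then $F$ is a distribution function and

$$g(x)\,dF(x)=\kappa\,dx. \tag{1}$$

For Theorem 1 we will take $p=4/9$ and $g(x)=((3+5x)/8)^2$.

Each item $r$ independently draws a *rank* $x_r\sim F$. The *priority* of edge $(u,r)$ is $w_{ur}(1-g(x_r))$. Ties at one item are broken by independent uniform labels of the buyers, on which we condition throughout. Other ties have probability zero.

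For $w>0$ and $U\ge0$, define the *critical rank*

$$\theta(w,U)=\sup\{x\in[0,1]:w(1-g(x))>U\},\qquad \sup\emptyset=0 .$$

It is nonincreasing in $U$. The quantity $w(1-g(x))$ is greater than $U$ for $x<\theta$, at most $U$ for $x=\theta$, and less than $U$ for $x>\theta$.

**The scan.** Initially every buyer $u$ is *unsettled*, with $U_u=0$. Every item $r$ is *open*, with reserve $\rho_r=0$. Scan the edges in decreasing priority. At edge $(u,r)$, buyer $u$ **claims** $r$ if

$$u\text{ is unsettled},\qquad r\text{ is open},\qquad w_{ur}x_r\ge\rho_r .$$

In that case $u$ becomes settled and $U_u$ is set to the priority of the edge. If $u$ is red, we also close $r$ and, for every neighbor $s$ of $u$, set

$$\rho_s\leftarrow\max\{\rho_s,\;w_{us}\,\theta(w_{us},U_u)\}.$$

We call $w_{us}\theta(w_{us},U_u)$ the *contribution* of $u$ to $\rho_s$.

**The online algorithm.** When a blue buyer $u$ arrives, run the scan on the red buyers together with $u$, always using the same ranks. If $u$ claims an item that has not yet been matched online, match her to it.

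Blue buyers affect neither items nor other buyers in the scan. Each blue buyer therefore makes the same claim as in the scan of all of $L$, and we analyze that single scan.

At each item, edges are scanned in nonincreasing weight, in an order that does not depend on the ranks. We use the following fact repeatedly.

**Observation.** Suppose a red buyer $z$ settles before $(u,r)$ is scanned, and $(z,r)$ comes after $(u,r)$. Then her contribution to $\rho_r$ is at most $w_{ur}x_r$.

Indeed, $U_z\ge w_{zr}(1-g(x_r))$ gives $\theta(w_{zr},U_z)\le x_r$, and $w_{zr}\le w_{ur}$.

## 3. Analysis of the scan

Let $X_r$ be the weight of the last claim on $r$, of either color, or $0$ if there is none.

**Lemma 4.** In the $p$-sample game, $\mathbb E\,\mathrm{ALG}\ge(1-p)\sum_r\mathbb E X_r$.

*Proof.* Fix the ranks and an item $r$. In every arrival order, the algorithm earns at $r$ at least the weight $Z_r$ of its last blue claim, where $Z_r=0$ if there is none.

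Let $I_j$ indicate that $r$ has a $j$-th claim, and let $B_j$ indicate that this claim exists and is blue. Let $W_j$ be its weight, or $0$ if it does not exist. A red claim closes $r$, so the blue claims form an initial segment. Hence

$$X_r=\sum_jW_j(I_j-I_{j+1}),\qquad Z_r=\sum_jW_j(B_j-B_{j+1}).$$

The scan does not use a buyer's color before she claims, and she claims at most once. Expose her color at that moment. Each claim is then blue with probability $1-p$, given its weight and the preceding history. Thus

$$\mathbb E[W_jB_j]=(1-p)\mathbb E[W_jI_j],\qquad \mathbb E[W_jB_{j+1}]=(1-p)\mathbb E[W_jI_{j+1}].$$

It follows that $\mathbb EZ_r=(1-p)\mathbb EX_r$. ∎

**Lemma 5.** For fixed colors and ranks, deleting an item does not increase any $U_u$.

*Proof.* Let $\mathcal S$ be the original scan and $\mathcal S^-$ the scan with the item deleted. We show, by induction along the edge order, that a buyer who settles in $\mathcal S^-$ settles no later in $\mathcal S$.

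Suppose $u$ claims $s$ in $\mathcal S^-$ and is still unsettled in $\mathcal S$ when $(u,s)$ is reached. Consider any red neighbor $z$ of $s$ who has already settled in $\mathcal S$.

- Suppose $(z,s)$ comes after $(u,s)$. Then $z$ has not claimed $s$. By the Observation, her contribution is at most $w_{us}x_s$.
- Suppose $(z,s)$ comes before $(u,s)$. When $\mathcal S^-$ reached $(z,s)$, item $s$ was open with reserve at most $w_{us}x_s\le w_{zs}x_s$. Buyer $z$ did not close it, so she had already settled in $\mathcal S^-$. By induction she settled no later in $\mathcal S$. Hence in $\mathcal S$ she did not claim $s$, and $U_z$ is at least as large as in $\mathcal S^-$. Her contribution is therefore at most her contribution in $\mathcal S^-$, which is at most $w_{us}x_s$.

So in $\mathcal S$ item $s$ is open with $\rho_s\le w_{us}x_s$, and $u$ claims it. ∎

Define the shares

$$\alpha_u=U_u\cdot\mathbf 1[u\text{ is red}],\qquad \beta_r=g(x_r)X_r .$$

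If a red buyer $u$ claims $r$, hers is the last claim on $r$, so $\alpha_u+\beta_r=X_r$. Consequently

$$\sum_u\alpha_u+\sum_r\beta_r\le\sum_rX_r. \tag{2}$$

For $0\le a\le b\le1$ and $q\in[0,1]$, let

$$\Phi_q(a,b)=\kappa a+(1-q)\kappa a\ln\frac ba+q\Big[1-\big(1-F(b)+F(a)\big)g(b)\Big],$$

where $a\ln(b/a)=0$ if $a=0$. Let $\gamma_q=\inf_{0\le a\le b\le1}\Phi_q(a,b)$.

**Lemma 6.** Fix an edge $e=(u,r)$ of weight $w$, the colors of all buyers except $u$, and the ranks of all items except $r$. Let $x=x_r\sim F$, and independently let $u$ be red with probability $q$. Then $\mathbb E[\alpha_u+\beta_r]\ge\gamma_qw$.

*Proof.* The *reference scan* is the scan with $r$ deleted and $u$ blue. Denote its final values by $U_z^-$, and put $b=\theta(w,U_u^-)$. The value $U_u^-$ would be the same if $u$ were red. By Lemma 5, for either color and any $x$,

$$U_u\ge U_u^-\ge w(1-g(b)). \tag{3}$$

Let $z_1,\dots,z_m$ be the red buyers whose edges to $r$ precede $e$, in scan order. Write $w_1\ge\dots\ge w_m\ge w$ for the weights of these edges. Put

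$$\theta_j=\theta(w_j,U^-_{z_j}),\qquad M_0=0,\qquad M_j=\max_{i\le j}w_i\theta_i,\qquad a=\min\{b,M_m/w\}.$$

None of these numbers depends on $x$ or on the color of $u$.

If $x<b$, the priority of $e$ exceeds $U_u^-$, so $u$ is unsettled in the reference scan up to that priority. Hence, for either color of $u$, the true scan and the reference scan agree until a red buyer claims $r$ or $e$ is reached. Here agreement means that $u$, all other red buyers, and all items except $r$ have the same states.

**Step 1: ranks below $a$.** We show that, for either color of $u$,

$$\int_0^aX_r\,dx\ge wa. \tag{4}$$

Let $J_j$ be the possibly empty interval $\big(M_{j-1}/w_j,\ \min\{\theta_j,a\}\big)$, and let $x\in J_j$. For each $i<j$,

$$x>w_i\theta_i/w_j\ge\theta_i .$$

This shows that the intervals are disjoint. It also shows that each such $z_i$ settles before her edge to $r$ is scanned.

The two scans therefore agree up to $(z_j,r)$. At that point $r$ is open, and $z_j$ is unsettled because $x<\theta_j$. The contributions of $z_1,\dots,z_{j-1}$ to $\rho_r$ are at most $M_{j-1}<w_jx$. All other contributions are at most $w_jx$ by the Observation. So $z_j$ claims $r$, and $X_r=w_j$. We obtain

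$$\int_0^aX_r\,dx\ge\sum_{j=1}^m\big(w_j\min\{\theta_j,a\}-M_{j-1}\big)^+ .$$

A term with $\theta_j\le a$ equals $M_j-M_{j-1}$. If all terms are of this kind, the sum is $M_m\ge wa$. Otherwise let $j$ be the first index with $\theta_j>a$. The first $j$ terms sum to

$$M_{j-1}+(w_ja-M_{j-1})^+\ge w_ja\ge wa.$$

This proves (4).

**Step 2: ranks between $a$ and $b$.** Let $a<x<b$. Then $M_m=wa$, and $x>M_m/w\ge\theta_j$ for every $j$. So every $z_j$ settles before her edge to $r$, and the scans agree up to $e$.

At that point $u$ is unsettled and $r$ is open. The largest contribution of a $z_j$ is $M_m=wa$, so the Observation gives $wa\le\rho_r\le wx$. Hence $u$ claims $r$.

- If $u$ is red, then $\alpha_u+\beta_r=w$.
- If $u$ is blue, her claim and every later claim on $r$ meet a reserve of at least $wa$. Hence $X_r\ge wa/x$.

**Step 3: summing.** Using (1), we collect four disjoint parts of $\mathbb E[\alpha_u+\beta_r]$.

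| Event | Share counted | Lower bound |
|---|---|---|
| $x<a$ | $\beta_r$ | $\kappa wa$, by (4) |
| $a<x<b$, $u$ blue | $\beta_r$ | $(1-q)\kappa wa\ln(b/a)$ |
| $a<x<b$, $u$ red | $\alpha_u+\beta_r$ | $qw(F(b)-F(a))$ |
| $x\notin(a,b)$, $u$ red | $\alpha_u$ | $qw(1-g(b))(1-F(b)+F(a))$, by (3) |

Their sum is $w\Phi_q(a,b)$. ∎

**Lemma 7.**

- **(a)** If $g(x)=((3+5x)/8)^2$, then $\gamma_q\ge\frac{27}{32}q$ for $q\le4/9$. In particular, $\gamma_{4/9}\ge3/8$.
- **(b)** If $g(x)=\frac1e+(1-\frac1e)x$, then $\gamma_q\ge(1-\frac1e)q$ for $q\le1$.

*Proof.* The function $\Phi_q$ is affine in $q$, and $\Phi_0\ge0$. It therefore suffices to treat $q=4/9$ in (a) and $q=1$ in (b).

(a) Here $\kappa=3/8$ and $F(x)=8x/(3+5x)$. Fix $a$ and let $H(b)=144\big(\Phi_{4/9}(a,b)-\frac38\big)$. Explicitly,

$$H(b)=10+54a+30a\ln\frac ba-3(1-b)(3+5b)-\frac{8a(3+5b)^2}{3+5a}.$$

We must show $H\ge0$ on $[a,1]$. At the left endpoint,

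$$H(a)=(1-a)(1+25a)\ge(1-a)^2 .$$

At the right endpoint, the inequality $\ln(1/a)\ge2(1-a)/(1+a)$ gives

$$H(1)\ge10+54a+\frac{60a(1-a)}{1+a}-\frac{512a}{3+5a}=\frac{30(1-a)^3}{(1+a)(3+5a)}\ge0 .$$

Put

$$\mu=15-\frac{200a}{3+5a}=\frac{45-125a}{3+5a}.$$

The function $H(b)-\mu b^2$ is concave. So for $b=a+\tau(1-a)$ with $\tau\in[0,1]$,

$$H(b)\ge(1-\tau)H(a)+\tau H(1)-\mu\tau(1-\tau)(1-a)^2 .$$

If $\mu\le0$ we are done. Suppose $\mu>0$. Since $\mu\le15$, we have $H(a)\ge\frac\mu{15}(1-a)^2$. Since $\frac{1-a}{1+a}\ge1-2a$,

$$H(1)\ge\frac{30-60a}{3+5a}(1-a)^2\ge\frac23\mu(1-a)^2 .$$

Therefore

$$H(b)\ge\mu(1-a)^2\Big[\frac{1-\tau}{15}+\frac{2\tau}3-\tau(1-\tau)\Big]=\mu(1-a)^2\Big[\Big(\tau-\frac15\Big)^2+\frac2{75}\Big]\ge0 .$$

(b) Here $\kappa=1-1/e$ and $F=1+\ln g$. Using $1+\ln t\le t$,

$$\Phi_1(a,b)=\kappa a+1-g(b)\Big(1+\ln\frac{g(a)}{g(b)}\Big)\ge\kappa a+1-g(a)=1-\frac1e. \qquad ∎$$

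The logarithmic term in $\Phi_q$ is the gain from the reserves. Without it, part (a) fails at $(a,b)=(1/2,1)$.

## 4. Proofs of Theorem 1 and Theorem 2(a), (b)

**Proof of Theorem 1.** Take $p=4/9$ and $g$ from Lemma 7(a). Sum Lemma 6, with $q=p$, over the edges of an optimal matching. All shares are nonnegative, so (2) gives $\sum_r\mathbb EX_r\ge\frac38\mathrm{OPT}(L)$. By Lemma 4,

$$\mathbb E\,\mathrm{ALG}\ge\frac59\cdot\frac38\,\mathrm{OPT}(L)=\frac5{24}\,\mathrm{OPT}(L).$$

For the two-faced model we use the reduction of [AKW14, KNR22]. Color the buyers ourselves, each red with probability $4/9$. Use the sample vectors of the red buyers, and reject these buyers when they arrive. Run the algorithm on the arriving vectors of the blue buyers.

Consider the hybrid instance formed by the red sample vectors and the blue arriving vectors. For every coloring, it has the distribution of the arriving instance. It is therefore independent of the coloring. Condition on it, apply the bound above, and take expectations. The same argument applies to independent samples. ∎

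**Proof of Theorem 2(a), (b).** The coupling and subsampling used here are from [KNR22].

Let $p\le1/2$ and $q=p/(1-p)$. Generate the colors in two stages. First put each buyer in a set $Y$ independently with probability $1-p$. Then color each member of $Y$ red independently with probability $q$, and color all remaining buyers blue. This gives the correct distribution of colors, and $Y$ has the distribution of the blue set.

Condition on $Y$ and sum Lemma 6 over an optimal matching of $Y$. Taking expectations and using (2) and Lemma 4,

$$\mathbb E\,\mathrm{ALG}\ge(1-p)\gamma_q\,\mathbb E\,\mathrm{OPT}(Y).$$

Lemma 7 gives the ratio $\frac{27}{32}p$ for $p\le4/13$, and $(1-1/e)p$ for $p\le1/2$.

It remains to transfer a ratio from $p'$ to any $p>p'$. Keep each red buyer independently with probability $\frac{p'(1-p)}{p(1-p')}$, and discard her otherwise. Conditional on the set of buyers not discarded, we have the $p'$-sample game with the same blue set. ∎

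## 5. Approaching 1/2

In this section buyers are XOS, $\mathrm{OPT}$ is the maximum welfare, and $k=d^2$. We assume that the expected optimum is finite.

Each buyer will be assigned one of her clauses $c$, and $c_r$ is her *bid* on item $r$. Each item accepts at most one bid. It goes to that bidder, or is discarded if the accepted bid is zero. The welfare is at least the sum of the accepted bids. In a matching instance, each buyer receives at most one item.

For a list of nonnegative numbers, let $\mathrm{Top}_k$ be the sum of its $k$ largest entries, or of all entries if there are fewer. If $N(t)$ entries exceed $t$, then

$$\mathrm{Top}_k=\int_0^\infty\min\{k,N(t)\}\,dt. \tag{5}$$

### 5.1 Training

Each item $r$ has a buffer $Q_r$ of $d$ numbers, initially zeros. Given the buffers, a buyer *bids* a clause maximizing the score

$$\sum_r\frac1d\sum_{y\in Q_r}(c_r-y)^+ ,$$

with a fixed rule for ties. Training processes $k$ ordered batches of buyers $A_1,\dots,A_k$.

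- After a buyer bids $c$, insert $c_r$ into each $Q_r$ and delete a smallest entry.
- At the end of each batch, replace a largest entry of each buffer by $0$.

Pricing by an average of stored weights resembles the free-disposal algorithms of [FKMMP09]. Here the buffer is short and is drained once per batch.

**Lemma 8.** For any batches,

$$\sum_{j=1}^k\mathrm{OPT}(A_j)\le(1+1/d)^2\sum_r\mathrm{Top}_k(\text{training bids on }r).$$

*Proof.* Let $\pi_r^j$ be the average of $Q_r$ at the end of batch $j$, just before the replacement. Averages do not decrease within a batch.

Suppose a buyer receives $S$ in an optimal allocation for $A_j$, and clause $c^*$ attains her value for $S$. Her score is at least the score of $c^*$, hence at least $\sum_{r\in S}(c^*_r-\pi^j_r)$. Summing over buyers and batches,

$$\sum_j\mathrm{OPT}(A_j)\le\sum_{\text{training buyers}}\text{score}+\sum_{j,r}\pi_r^j .$$

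Write the right side as a sum over items $r$ and an integral over levels $t\ge0$. Fix $r$ and $t$, and let $n$ be the current number of entries of $Q_r$ exceeding $t$. The contributions are as follows.

- A bid exceeding $t$ contributes $1-n/d$. It raises $n$ by one unless $n=d$.
- Any other bid contributes nothing and leaves $n$ unchanged.
- The end of a batch contributes $n/d$. It lowers $n$ by one unless $n=0$.

Pair each decrease $n\to n-1$ with the latest preceding increase $n-1\to n$. A pair contributes $1+1/d$, and an unpaired increase contributes at most $1$. Steps that leave $n$ unchanged contribute nothing.

There are at most $k$ decreases, and hence at most $k+d$ increases. The number of increases is also at most $N(t)$, the number of bids on $r$ exceeding $t$. Since $k=d^2$, the total contribution is at most

$$(1+1/d)\min\{k+d,N(t)\}\le(1+1/d)^2\min\{k,N(t)\}.$$

Integrate using (5), and sum over $r$. ∎

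A *ghost* is a buyer who bids against the current buffers but does not update them. The next lemma transfers Lemma 8 to ghosts.

**Lemma 9.** Let $(\xi_i,\xi_i')$ be a finite adapted sequence in $\{0,1\}^2$, where $\xi_i$ and $\xi_i'$ have equal conditional means given the past. Put $N=\sum_i\xi_i$ and $N'=\sum_i\xi'_i$. Then

$$\mathbb E\min\{k,N\}\le\big(1+\sqrt{2/k}\big)\,\mathbb E\min\{k,N'\}.$$

*Proof.* Stop when the sum of the $\xi'_i$ reaches $k$, and call this event $E$. If it never does, stop at the end. Let $S$ and $S'$ be the stopped sums, so that $S'=\min\{k,N'\}$. Put $\nu=\mathbb ES'$.

The difference of the partial sums is a martingale, and $(\xi_i-\xi'_i)^2\le\xi_i+\xi_i'$. Hence $\mathbb ES=\nu$ and $\mathbb E(S-S')^2\le2\nu$. Also $\Pr(E)\le\nu/k$.

Finally, $\min\{k,N\}\le S+\mathbf 1_E|S-S'|$. By Cauchy–Schwarz, the expectation of the right side is at most $\nu+\sqrt{2\nu^2/k}$. ∎

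Both applications below have two properties.

1. Each training batch is distributed as the online instance. Write $V$ for its expected optimum.
2. For each item and level $t$, the indicators of training bids and ghost bids exceeding $t$ satisfy the hypothesis of Lemma 9.

Given these properties, Lemmas 8 and 9 and (5) yield

$$\frac1k\sum_r\mathbb E\,\mathrm{Top}_k(\text{ghost bids on }r)\ge\frac{V}{(1+1/d)^2(1+\sqrt2/d)}\ge\Big(1-\frac4d\Big)V. \tag{6}$$

### 5.2 Proof of Theorem 3

**Bids.** Use $k$ sample profiles as the batches, with buyers in index order. Store the buffers $Q^{j,i}$ seen by buyer $i$ in batch $j$. The *learned rule* for buyer $i$ picks $j\in\{1,\dots,k\}$ uniformly and bids against $Q^{j,i}$. These choices are independent in every use.

For the analysis, give each position $(j,i)$ a ghost drawn independently from buyer $i$'s distribution. Given the past, the training buyer and the ghost at that position have identically distributed bids. So (6) holds.

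Condition on the training profiles and fix an item $r$. The bids $C_i$ of the real buyers on $r$ are independent. Let $G_r$ be the conditional expectation of $\frac1k\mathrm{Top}_k(\text{ghost bids on }r)$. For every $T\ge0$ we have $\mathrm{Top}_k\le kT+\sum(\text{bid}-T)^+$, and so

$$G_r\le T+\sum_i\mathbb E(C_i-T)^+ . \tag{7}$$

**Thresholds.** We use an empirical version of the median rule of [SC84]. Let $\ell\in\{k-1,k\}$ be odd, and apply the learned rule to $\ell$ further sample profiles. Attach an independent uniform label to every sampled or real bid, and compare (bid, label) pairs lexicographically.

Take the highest pair on $r$ in each of the $\ell$ profiles. The median of these pairs is the threshold. Item $r$ accepts the first real bid whose pair exceeds it.

Condition on the threshold. Let $T$ be its bid component, and let $\sigma$ be the probability that some real pair exceeds it. In every arrival order, the value collected at $r$ is at least

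$$T\cdot\mathbf 1[\text{some pair exceeds the threshold}]+\sum_i(C_i-T)^+\,\mathbf 1[\text{no other buyer's pair does}].$$

By independence and (7), its expectation is at least

$$\sigma T+(1-\sigma)\sum_i\mathbb E(C_i-T)^+\ge\min\{\sigma,1-\sigma\}\,G_r .$$

The highest pair in a profile has an atomless distribution. Thus, given the training profiles, $\sigma$ is distributed as the median of $\ell$ independent uniform variables. It has mean $1/2$ and variance $1/(4(\ell+2))\le1/(4d^2)$. Therefore

$$\mathbb E\min\{\sigma,1-\sigma\}=\tfrac12-\mathbb E|\sigma-\tfrac12|\ge\tfrac12(1-1/d).$$

Summing over items and using (6) gives a ratio of at least $\frac12(1-\frac1d)(1-\frac4d)\ge\frac12(1-\frac5d)$. We used $k+\ell\le2d^2$ samples. ∎

### 5.3 Proof of Theorem 2(c)

**Bids.** Put $\delta=1-p$, so that $2k\delta\le1$. Independently make each red buyer

- a training buyer with probability $k\delta/p$,
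- a ghost with probability $(k-1)\delta/p$,
- ignored otherwise.

This is possible because $(2k-1)\delta\le p$. All blue buyers are ghosts too.

Each buyer who is not ignored receives an independent uniform batch index in $\{1,\dots,k\}$, and an independent uniform label that gives her position in that batch. Blue buyers receive these on arrival. Run the training on the training buyers. Each ghost bids against the buffers at her position.

Each batch contains each buyer as a training buyer independently with probability $\delta$. So each training batch is distributed as the blue set.

Now condition on the set of buyers not ignored and on their positions. Each is independently a training buyer or a ghost with probability $1/2$. Her bid is determined by her valuation and the roles of earlier buyers. Exposing roles in position order verifies the hypothesis of Lemma 9. So (6) holds.

**Thresholds.** Condition on the training buyers, the set of ghosts and all positions. All bids are now fixed, and each ghost is independently blue with probability $\eta=1/k$.

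Let $h$ be the least integer with $(1+\eta)^h\ge2$. Then $h\le k$. For an item $r$, list the ghosts by decreasing bid, breaking ties by label. A ghost is *eligible* if she is blue and fewer than $h$ red ghosts precede her. This can be checked on arrival. The item accepts the first eligible arrival.

For the analysis, append infinitely many dummy ghosts with bid $0$, colored in the same way. Let $P_n$ be the probability that no ghost after position $n$ is eligible. It is nondecreasing in $n$.

Let $n\le h$, and let $Z\sim\mathrm{Bin}(n,\eta)$ count the blue ghosts among the first $n$. No later ghost is eligible exactly when the next $h-n+Z$ ghosts are all red. Hence

$$P_n=\mathbb E(1-\eta)^{h-n+Z}=(1-\eta)^{h-n}(1-\eta^2)^n=P_0(1+\eta)^n .$$

Thus $P_n-P_0\ge P_0\,n/k$ for $n\le h$, and $P_n-P_0\ge P_0$ for $n\ge h$.

Suppose exactly $n$ bids exceed a level $t\ge0$. If some ghost is eligible but none after position $n$ is, then the item accepts a bid exceeding $t$ in every arrival order. This event has probability

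$$P_n-P_0\ge P_0\min\{n,k\}/k.$$

By (5), the expected accepted bid is at least $\frac{P_0}k\mathrm{Top}_k(\text{ghost bids on }r)$. Finally, using $h\le k$ and the minimality of $h$,

$$P_0=\frac{(1-\eta^2)^h}{(1+\eta)^h}\ge\frac{1-\eta}{2(1+\eta)}\ge\frac12\Big(1-\frac1d\Big).$$

Together with (6), this gives the ratio $\frac12(1-\frac5d)$. ∎

## 6. What remains open

The optimal order-oblivious ratio lies in $[5/24,\,1/4]$, and we do not determine it. We also do not improve the edge-arrival bounds of [KNR22], or its AOS$_p$ bound for $p\le5/32$. The latter is already asymptotically optimal as $p\to0$.

## References

- **[ABHHMS26]** H. Abdi, K. Banihashem, M. Hajiaghayi, Z. Huang, D. Mittal, S. Singla. As easy as rank one: optimal algorithms for matroid secretary and single-sample matroid prophet. arXiv:2611.08869.
- **[AGKM11]** G. Aggarwal, G. Goel, C. Karande, A. Mehta. Online vertex-weighted bipartite matching and single-bid budgeted allocations. SODA 2011.
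- **[AKW14]** P. Azar, R. Kleinberg, S. M. Weinberg. Prophet inequalities with limited information. SODA 2014.
- **[C+22]** C. Caramanis et al. Single-sample prophet inequalities via greedy-ordered selection. SODA 2022; arXiv:2111.03174.
- **[CCFOT21]** J. Correa, A. Cristi, L. Feuilloley, T. Oosterwijk, A. Tsigonias-Dimitriadis. The secretary problem with independent sampling. SODA 2021.
- **[CD26]** S. Chawla, T. Dang. Single-sample prophet inequalities: a combinatorial to single-item reduction. arXiv:2610.03660.
- **[DJK13]** N. Devanur, K. Jain, R. Kleinberg. Randomized primal-dual analysis of RANKING for online bipartite matching. SODA 2013.
- **[DKLRS24]** P. Dütting, T. Kesselheim, B. Lucier, R. Reiffenhäuser, S. Singla. Online combinatorial allocations and auctions with few samples. FOCS 2024; arXiv:2409.11091.
- **[FKMMP09]** J. Feldman, N. Korula, V. Mirrokni, S. Muthukrishnan, M. Pál. Online ad assignment with free disposal. WINE 2009.
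- **[KNR22]** H. Kaplan, D. Naori, D. Raz. Online weighted matching with a sample. SODA 2022; arXiv:2104.05771.
- **[KP09]** N. Korula, M. Pál. Algorithms for secretary problems on graphs and hypergraphs. ICALP 2009.
- **[KVV90]** R. Karp, U. Vazirani, V. Vazirani. An optimal algorithm for on-line bipartite matching. STOC 1990.
- **[RS26]** A. Rubinstein, S. Singla. Improved combinatorial auctions with and without samples. arXiv:2610.17517.
- **[SC84]** E. Samuel-Cahn. Comparison of threshold stop rules and maximum for independent nonnegative random variables. Annals of Probability, 1984.
- **[TWZ23]** Z. G. Tang, X. Wu, Y. Zhang. Toward a better understanding of randomized greedy matching. Journal of the ACM, 2023.
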